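\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Algebraic energy decay around a time-dependent\\
Navier-Stokes flow: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be a Navier-Stokes flow in $\mathbb R^n$ $(n=3,4)$ that is small in
$L^\infty(0,\infty;L^{n,\infty})$. Hishida and Schonbek found algebraic decay
rates for finite energy disturbances of $V$ of any size, and for their distance
from the linearized flow. We give a short proof of their theorem in its full
form. All of its assertions follow from one inequality, which bounds that
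distance by a weighted time integral of the energy. The proof needs neither
Fourier splitting nor an $L^q$ theory of the evolution operator.
\end{abstract}

\section{Introduction}
\label{intro}

We study the large time behavior of a viscous incompressible fluid in
$\mathbb R^n$, $n=3,4$, near a given Navier-Stokes flow $V=V(x,t)$. If $V+u$ is
another flow driven by the same force, the disturbance $u$ and its pressure $p$
obey
\begin{equation}
\begin{split}
&\partial_tu-\Delta u+V\cdot\nabla u+u\cdot\nabla V+u\cdot\nabla u+\nabla p=0,\\
&\dv u=0,\qquad u(\cdot,0)=u_0.
\end{split}
\label{NS}
\end{equation}
The basic flow is taken small in the scale invariant class
$L^\infty(0,\infty;L^{n,\infty})$, which admits stationary, time-periodic and
self-similar flows. The datum $u_0\in L^2_\sigma$ is arbitrary.

For $V=0$, Leray's question \cite{L} whether $\|u(t)\|_2\to0$ was answered by
Kato \cite{Ka} and Masuda \cite{Ma}. Schonbek \cite{S} obtained algebraic rates
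by her Fourier splitting method. Wiegner \cite{W} showed that $u$ inherits the
rate of the heat flow up to $t^{-n/4-1/2}$. For $n\le3$ another approach is due
to Kreiss, Hagstrom, Lorenz and Zingano \cite{KHLZ}. It was developed by
Sch\"utz, Zingano and Zingano \cite{SZZ}, who compare the eventually smooth
solution with heat flows restarted at later times.

For $V\neq0$, energy stability was proved by Karch and Pilarczyk \cite{KP} for
small Landau solutions, and by Karch, Pilarczyk and Schonbek \cite{KPS} for small
time-dependent flows. Hishida and Schonbek \cite{HS} then showed that $u$
inherits the rate of the linearized flow $T(t,0)u_0$ up to $t^{-n/4-1/2+\eps}$,
and estimated the difference of the two. Recently Bradshaw and Palmer \cite{BP}
proved $\|u(t)\|_2\to0$ in a class of three-dimensional domains without Fourier
splitting. They use eventual smallness in $L^{3,\infty}$, small data theory and
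weak-strong uniqueness, and their theorem gives no rate. The proof in \cite{HS}
is the only one we know of the rates for $V$ in the class above.

The aim of this paper is to derive the whole main theorem of \cite{HS} from the
inequality
\begin{equation}
\|u(t)-T(t,0)u_0\|_2\le C\,t^{-\frac n4-\frac12+\eps}
\int_0^t\tau^{-\eps}\|u(\tau)\|_2^2\,d\tau,\qquad t>0.
\label{key}
\end{equation}
To prove it, we restart the linearized flow at a time $s\in(t/4,t/2)$ at which
$u(s)\in H^1$ is no larger than its average, and write
\begin{equation}
u(t)-T(t,0)u_0=\big[u(t)-T(t,s)u(s)\big]+\big[T(t,s)u(s)-T(t,0)u_0\big].
\label{split}
\end{equation}
The first bracket vanishes at time $s$, and $u(s)\in L^n$, so a plain energy
estimate controls it. The second is estimated by duality. It involves the adjoint
flow only on $[0,s]$, far from the time $t$ at which that flow is singular. The
linear input for both brackets comes from one lemma, because the linearized flow
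and the \emph{gradient} of the adjoint flow solve equations of the same form.

This removes most of the steps in \cite{HS}: the extension of $T(t,s)$ to
$L^q_\sigma$ and the compatibility of the extensions, the analysis of
$T(t,s)P\dv$, the $H^2$ regularity of the adjoint flow, the integral equation for
weak solutions, and the two Fourier splitting arguments with their weighted
energy inequalities. The general $L^q$-$L^r$ estimates of \cite{HS}, which have
their own interest, are neither used nor reproved.

Several ingredients are borrowed. The choice of a good time from the energy
inequality goes back to \cite{L,Ka}, and restarted linear flows appear in
\cite{SZZ}. The energy estimate for a difference is Serrin's weak-strong
computation \cite{Se}, also used in \cite{HS}. From \cite{HS} we take the
variational setting, the use of the adjoint flow as a test function, and the idea
of a contraction in time-weighted weak Lebesgue spaces. The endpoint bound behind
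that contraction is due to Meyer \cite{Me} and Yamazaki \cite{Y}, and we prove it
by a variant of Meyer's splitting of the time integral. What we add is the
combination of \eqref{split} with the common treatment of the two linear flows,
and the resulting inequality \eqref{key}.

Section \ref{result} contains the statements. Section \ref{evo} recalls the $L^2$
theory of the linearized system and its adjoint, and Section \ref{lin} proves the
linear estimates. The nonlinear problem is treated in Section \ref{nonlin}.

\section{Main results}
\label{result}

Throughout, $n=3$ or $4$, and function spaces are over $\mathbb R^n$. We write
$\|\cdot\|_q$ for the norm of $L^q$, $q'$ for the conjugate exponent, and
$\langle\cdot,\cdot\rangle$ for all pairings. The spaces $L^2_\sigma$ and
$H^1_\sigma$ are the closures in $L^2$ and $H^1$ of the solenoidal test fields
$C^\infty_{0,\sigma}$. The Helmholtz projection is $P=(\delta_{jk}+R_jR_k)$,
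where the $R_j$ are the Riesz transforms. For $1<r<\infty$ we equip
$L^{r,\infty}$ with the norm
\[
\|f\|_{r,\infty}=\sup_{0<|E|<\infty}|E|^{\frac1r-1}\int_E|f|\,dx\ \le\|f\|_r .
\]

We use the following classical facts, see \cite{G,O,N}. The $R_j$ are bounded on
$L^{r,\infty}$. The Lorentz space $L^{r',1}$ pairs boundedly with $L^{r,\infty}$.
The H\"older and Sobolev inequalities in Lorentz spaces give
\begin{align}
\|fg\|_{p,\infty}&\le C\|f\|_{n,\infty}\|g\|_{r,\infty},
&&\tfrac1p=\tfrac1n+\tfrac1r<1,\label{holder}\\
\|fg\|_2&\le C\|f\|_{n,\infty}\|\nabla g\|_2,&&g\in H^1.\label{hardy}
\end{align}
For $2<\rho<\infty$ we have the interpolation inequality
\begin{equation}
\|f\|_\rho\le C\|f\|_{2,\infty}^{1-\lambda}\|f\|_{2\rho,\infty}^{\lambda},
\qquad\tfrac1\rho=\tfrac{1-\lambda}2+\tfrac{\lambda}{2\rho}.
\label{interp}
\end{equation}
Finally, the Gagliardo-Nirenberg inequalities read
\begin{align}
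\|f\|_q&\le C\|f\|_2^{1-\lambda}\|\nabla f\|_2^\lambda,
&&\lambda=n\big(\tfrac12-\tfrac1q\big)\in[0,1],\label{GN1}\\
\|f\|_\infty&\le C\|f\|_2^{1-\mu}\|\nabla f\|_\rho^\mu,
&&\mu=\tfrac{n}{n+2-2n/\rho},\quad n<\rho<\infty.\label{GN2}
\end{align}

As in \cite{HS}, we assume that
\begin{equation}
\begin{split}
&\dv V=0,\qquad V:[0,\infty)\to L^{n,\infty}\ \mbox{is weak* continuous},\\
&\|V\|:=\sup_{t>0}\|V(t)\|_{n,\infty}<\infty.
\end{split}
\label{basic}
\end{equation}
With $\langle f\otimes g,\nabla h\rangle=\sum_{j,k}\int f_jg_k\partial_kh_j\,dx$,
the linear part of \eqref{NS} is described by the form
\[
a(t;f,g)=\langle\nabla f,\nabla g\rangle
-\langle V(t)\otimes f+f\otimes V(t),\nabla g\rangle,\qquad f,g\in H^1_\sigma .
\]
This is the form of \cite{HS}, since
$\langle V\cdot\nabla f,g\rangle=-\langle f\otimes V,\nabla g\rangle$. By
\eqref{hardy} there is $\delta_0=\delta_0(n)>0$ such that $\|V\|\le\delta_0$
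implies
\begin{equation}
|a(t;f,g)|\le\tfrac32\|\nabla f\|_2\|\nabla g\|_2,\qquad
a(t;f,f)\ge\tfrac12\|\nabla f\|_2^2.
\label{coer}
\end{equation}
All smallness constants below are taken at most $\delta_0$. We set
\[
W(s,t)=\{v\in L^2(s,t;H^1_\sigma);\ \partial_\tau v\in L^2(s,t;(H^1_\sigma)^*)\}.
\]
For $f\in L^2_\sigma$, the linearized flow $v=T(\cdot,s)f$ is the unique function
that lies in $W(s,t)$ for every $t>s$ and satisfies
\begin{equation}
\langle\partial_\tau v,\chi\rangle+a(\tau;v,\chi)=0\quad(\chi\in H^1_\sigma),
\qquad v(s)=f;
\label{forward}
\end{equation}
see Section \ref{evo}.

A \emph{weak solution} of \eqref{NS} is a weakly continuous
$u:[0,\infty)\to L^2_\sigma$ with $u(0)=u_0$ and
$\nabla u\in L^2_{loc}([0,\infty);L^2)$ such that
\begin{equation}
\langle u(t),\varphi(t)\rangle
+\int_s^t\big[a(\tau;u,\varphi)+\langle u\cdot\nabla u,\varphi\rangle\big]d\tau
=\langle u(s),\varphi(s)\rangle+\int_s^t\langle u,\partial_\tau\varphi\rangle d\tau
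\label{weak}
\end{equation}
for all $t>s\ge0$ and $\varphi\in W(s,t)\cap L^\infty(s,t;L^{n,\infty})$. This is
the definition in \cite{HS}. The test functions there are defined on
$[0,\infty)$, and ours extend to such functions by repeated reflection in time.
The \emph{strong energy inequality} is
\begin{equation}
\|u(t)\|_2^2+2\int_s^ta(\tau;u,u)\,d\tau\le\|u(s)\|_2^2
\label{SEI}
\end{equation}
for $s=0$ and a.e.\ $s>0$, and all $t\ge s$. Here
$a(\tau;u,u)=\|\nabla u\|_2^2-\langle V\otimes u,\nabla u\rangle$.

\begin{theorem}
\label{thm-key}
Assume \eqref{basic} and let $0<\eps<1/2$. There are positive constants
$\delta(\eps)$ and $C$, depending only on $n$ and $\eps$, such that if
$\|V\|\le\delta(\eps)$, then \eqref{key} holds for every $u_0\in L^2_\sigma$ and
every weak solution with \eqref{SEI}.
\end{theorem}

From this we deduce the main result of Hishida and Schonbek.

\begin{theorem}[{\cite[Theorem 2.3]{HS}}]
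\label{thm-main}
Assume \eqref{basic}. Let $u_0\in L^2_\sigma$, and let $u$ be a weak solution
with \eqref{SEI}.
\begin{enumerate}
\item There is $\delta_1=\delta_1(n)>0$ such that if $\|V\|\le\delta_1$, then
\begin{equation}
\|u(t)\|_2\to0,\qquad\|u(t)-T(t,0)u_0\|_2=o\big(t^{-\frac n4+\frac12}\big)
\qquad(t\to\infty).
\label{stab}
\end{equation}
\item For each $\eps>0$ there is $\delta_2=\delta_2(n,\eps)>0$ with the following
property. If $\|V\|\le\delta_2$ and
\begin{equation}
\|T(t,0)u_0\|_2\le C(1+t)^{-\alpha}
\label{top}
\end{equation}
for some $\alpha>0$, then
\begin{equation}
\|u(t)\|_2\le C(1+t)^{-\beta},\qquad
\beta=\min\Big\{\frac n4+\frac12-\eps,\ \alpha\Big\},
\label{rate}
\end{equation}
and
\begin{equation}
\|u(t)-T(t,0)u_0\|_2\le
\begin{cases}
C(1+t)^{-\frac n4+\frac12-2(1-\eps)\alpha},&0<\alpha<1/2,\\
C(1+t)^{-\frac n4-\frac12+\eps},&\alpha\ge1/2.
\end{cases}
\label{asym}
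\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose that $\eps<1/2$, $\|V\|\le\delta(\eps)$ and $2\alpha+\eps<1$. Inserting
\eqref{rate} in \eqref{key} improves the first line of \eqref{asym} to
$C(1+t)^{-n/4+1/2-2\alpha}$, which is Wiegner's rate for $V=0$.
\end{remark}

We also recover \cite[Corollary 2.1]{HS}, now with a smallness condition
independent of $q$.

\begin{corollary}
\label{cor}
Let $V$, $u_0$ and $u$ be as in Theorem \ref{thm-main}.
\begin{enumerate}
\item If $\|V\|\le\delta(1/4)$ and $u_0\in L^q$ with $1\le q<2$, then
$\|u(t)\|_2\le C(1+t)^{-\frac n2(\frac1q-\frac12)}$.
\item If $0<\eps<1/2$, $\|V\|\le\delta(\eps)$ and $(1+|x|)u_0\in L^1$, then
$\|u(t)\|_2\le C(1+t)^{-\frac n4-\frac12+\eps}$.
\end{enumerate}
\end{corollary}

\section{Evolution operator and its adjoint}
\label{evo}

We recall the variational theory of J.~L.~Lions \cite{JL}, see also
\cite[Section 5.5]{Ta}. The space $W(s,t)$ embeds in $C([s,t];L^2_\sigma)$. For
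$v,\varphi\in W(s,t)$, the function $\langle v,\varphi\rangle$ is absolutely
continuous and obeys the product rule. Suppose that a bilinear form
$a(\tau;\cdot,\cdot)$ on $H^1_\sigma$ is measurable in $\tau$, uniformly bounded,
and satisfies $a(\tau;f,f)\ge c\|f\|_{H^1}^2-C\|f\|_2^2$ with $c>0$. Then
\eqref{forward} has exactly one solution in $W(s,t)$ for each $f\in L^2_\sigma$.

By \eqref{basic} and \eqref{coer} this applies to our form, and defines $T(t,s)$.
It also applies to the transposed form with time reversed. Hence, for $t>0$ and
$\psi\in L^2_\sigma$, there is a unique $\varphi\in W(0,t)$ with
\begin{equation}
\langle\chi,\partial_\tau\varphi\rangle=a(\tau;\chi,\varphi)
\quad(\chi\in H^1_\sigma),\qquad\varphi(t)=\psi .
\label{backward}
\end{equation}
We call it the \emph{adjoint flow}. The product rule, applied to $\|v\|_2^2$,
$\|\varphi\|_2^2$ and $\langle v,\varphi\rangle$ with $v=T(\cdot,s)f$, gives for
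$0\le s\le t$
\begin{gather}
\|v(t)\|_2^2+2\int_s^ta(\tau;v,v)\,d\tau=\|f\|_2^2,\label{en-v}\\
\|\varphi(s)\|_2^2+\int_s^t\|\nabla\varphi\|_2^2\,d\tau\le\|\psi\|_2^2,
\label{en-phi}\\
\langle T(t,s)f,\psi\rangle=\langle f,\varphi(s)\rangle.\label{dual}
\end{gather}
In particular $T(t,s)$ is a contraction on $L^2_\sigma$.

Taking $\chi=P\eta$ with $\eta\in H^1$ in \eqref{forward} and \eqref{backward},
we find
\[
\partial_\tau v-\Delta v=-P\dv(V\otimes v+v\otimes V),\qquad
-\partial_\tau\varphi-\Delta\varphi=P\big[(\nabla\varphi+\nabla\varphi^\top)V\big].
\]
Now take the gradient of the second equation. We see that both $z(t)=v(s+t)$ and
$z(t)=\nabla\varphi(\sigma-t)$, for fixed $\sigma$, solve a system
\begin{equation}
\partial_tz-\Delta z=\Lambda(V\otimes z),\qquad
z\in L^2(0,\ell;L^2)\cap C([0,\ell];H^{-1}),
\label{model}
\end{equation}
on an interval $(0,\ell)$. Here $V$ has been translated or reflected in time,
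which does not increase $\|V\|$, and $V\otimes z$ is the array of products of
their components. In each case $\Lambda$ is a fixed matrix whose entries are
linear combinations of the operators $\partial_i$ and $\partial_iR_jR_k$.

\section{Decay properties of the linearized flow}
\label{lin}

The following lemma says that \eqref{model} smooths like the heat equation.

\begin{lemma}
\label{smooth}
Let $2\le q\le r<\infty$ and $\theta=\frac n2(\frac1q-\frac1r)$. If $\|V\|$ is
small enough, depending only on $n,q,r$, then every solution of \eqref{model}
with $z(0)\in L^2\cap L^q$ satisfies
\[
\|z(t)\|_{r,\infty}\le Ct^{-\theta}\|z(0)\|_q\qquad\mbox{for a.e. }t\in(0,\ell),
\]
where $C=C(n,q,r)$.
\end{lemma}

\begin{proof}
Note that $\theta<n/4\le1$. Duhamel's formula reads
\[
z=z^0+Kz,\qquad z^0(t)=e^{t\Delta}z(0),\qquad
(Ky)(t)=\int_0^te^{(t-\tau)\Delta}\Lambda(V\otimes y)(\tau)\,d\tau.
\]
Let $Y=L^2(0,\ell;L^2)$ and
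$\|y\|_X=\operatorname{ess\,sup}_{0<t<\ell}t^\theta\|y(t)\|_{r,\infty}$. We claim
that, for $y\in Y$,
\begin{equation}
\|Ky\|_Y\le C\|V\|\,\|y\|_Y,\qquad\|Ky\|_X\le C\|V\|\,\|y\|_X.
\label{K}
\end{equation}

Put $F=V\otimes y$. The dual form of \eqref{hardy} is
$\big\||\xi|^{-1}\widehat F(\tau)\big\|_2\le C\|V\|\|y(\tau)\|_2$. Moreover
\[
|\widehat{Ky}(\xi,t)|\le C\int_0^t|\xi|^2e^{-(t-\tau)|\xi|^2}\,
|\xi|^{-1}|\widehat F(\xi,\tau)|\,d\tau,\qquad
\int_0^\infty|\xi|^2e^{-t|\xi|^2}dt=1.
\]
Young's inequality in $t$ and Plancherel's theorem give the first bound.

For the second, let $1/p=1/n+1/r$, so that $1<p<n$. By \eqref{holder},
$\|F(\tau)\|_{p,\infty}\le C\|V\|\|y\|_X\tau^{-\theta}$. The gradient of the heat
kernel at time $\sigma$ has norm $C\sigma^{-1/2}$ in $L^1$ and
$C\sigma^{-1/2-n/(2p)}$ in $L^{p',1}$. As the $R_j$ are bounded on
$L^{p,\infty}$, we have for $G\in L^{p,\infty}$
\[
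\|e^{\sigma\Delta}\Lambda G\|_{p,\infty}\le C\sigma^{-\frac12}\|G\|_{p,\infty},
\qquad
\|e^{\sigma\Delta}\Lambda G\|_\infty
\le C\sigma^{-\frac12-\frac n{2p}}\|G\|_{p,\infty}.
\]
Thus, for a set $E$ of measure $m\in(0,\infty)$,
\[
\int_E|e^{\sigma\Delta}\Lambda G|\,dx\le Ch(\sigma)\|G\|_{p,\infty},\qquad
h(\sigma)=\sigma^{-\frac12}\min\big\{m^{1-\frac1p},\ m\sigma^{-\frac n{2p}}\big\}.
\]
Splitting at $\sigma=m^{2/n}$ and using $p<n$, we get
$\int_0^\infty h\,d\sigma=Cm^{1-1/p+1/n}=Cm^{1-1/r}$. The functions $h(t-\tau)$
and $\tau^{-\theta}$ are monotone in $\tau$ in opposite directions, so
Chebyshev's integral inequality yields
\[
\int_0^th(t-\tau)\tau^{-\theta}d\tau
\le\frac1t\int_0^th\,d\sigma\int_0^t\tau^{-\theta}d\tau\le Cm^{1-\frac1r}t^{-\theta}.
\]
Hence $\int_E|Ky(t)|\,dx\le C\|V\|\|y\|_X\,m^{1-1/r}t^{-\theta}$, and \eqref{K}
is proved.

Let $C\|V\|\le1/2$ in \eqref{K}. The first bound shows that
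$z=\sum_{j\ge0}K^jz^0$ in $Y$, so a subsequence of the partial sums converges to
$z$ almost everywhere. By the second, the partial sums have $X$-norm at most
$2\|z^0\|_X\le C\|z(0)\|_q$. Fatou's lemma concludes the proof.
\end{proof}

For $0<\eps<1/2$ we write from now on
\[
\gamma=\frac n4+\frac12-\eps,\qquad\rho=\frac n{2\eps}>n.
\]
We choose $\delta(\eps)\le\delta_0$ so that Lemma \ref{smooth} applies, when
$\|V\|\le\delta(\eps)$, to the three pairs $(q,r)=(n,n)$, $(2,2)$ and
$(2,2\rho)$. No further smallness will be needed.

\begin{proposition}
\label{linear}
Let $0<\eps<1/2$ and $\|V\|\le\delta(\eps)$.
\begin{enumerate}
\item For $f\in L^2_\sigma\cap L^n$, $s\ge0$ and a.e.\ $\tau>s$,
\begin{equation}
\|T(\tau,s)f\|_{n,\infty}\le C\|f\|_n.
\label{Ln}
\end{equation}
\item The adjoint flow \eqref{backward} satisfies, for all $0\le\tau\le t/2$,
\begin{equation}
\|\nabla\varphi(\tau)\|_\rho\le Ct^{-\gamma}\|\psi\|_2,\qquad
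\|\varphi(\tau)\|_\infty\le Ct^{-n/4}\|\psi\|_2.
\label{adj}
\end{equation}
\item For $f\in L^2_\sigma$ we have $\|T(t,0)f\|_2\to0$ as $t\to\infty$. If also
$f\in L^q$ with $1\le q<2$, then
\begin{equation}
\|T(t,0)f\|_2\le Ct^{-\frac n2(\frac1q-\frac12)}\|f\|_q.
\label{Lq}
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
The first assertion is Lemma \ref{smooth} with $q=r=n$.

By \eqref{en-phi} there is $\sigma\in(3t/4,t)$ with
$\|\nabla\varphi(\sigma)\|_2\le2t^{-1/2}\|\psi\|_2$. Apply the lemma to
$z=\nabla\varphi(\sigma-\cdot)$. For a.e.\ $\tau\le t/2$, since
$\sigma-\tau\ge t/4$, we obtain
\[
\|\nabla\varphi(\tau)\|_{r,\infty}
\le Ct^{-\frac n2(\frac12-\frac1r)-\frac12}\|\psi\|_2,\qquad r=2,\ 2\rho.
\]
With \eqref{interp} this gives the first bound in \eqref{adj}. It extends to all
$\tau\le t/2$ by weak lower semicontinuity, because $\varphi\in C([0,t];L^2)$.
The second bound follows from \eqref{en-phi} and \eqref{GN2}, in which
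$\mu=n/(4\gamma)$.

Interpolation between $L^2$ and $L^\infty$ now gives
$\|\varphi(0)\|_{q'}\le Ct^{-\frac n2(\frac1q-\frac12)}\|\psi\|_2$, and
\eqref{dual} turns this into \eqref{Lq}. Since $C^\infty_{0,\sigma}$ is dense and
$T(t,0)$ is a contraction, $T(t,0)f\to0$ for all $f\in L^2_\sigma$.
\end{proof}

\section{Energy decay of the disturbance}
\label{nonlin}

Let $u$ be a weak solution with \eqref{SEI}. By \eqref{coer},
\begin{equation}
\|u(t)\|_2^2+\int_s^t\|\nabla u\|_2^2\,d\tau\le\|u(s)\|_2^2
\label{en-u}
\end{equation}
for the same $s$ and $t$ as in \eqref{SEI}. Since $H^1\subset L^4$, we have by
density
\begin{equation}
\langle f\cdot\nabla g,h\rangle=-\langle f\cdot\nabla h,g\rangle,
\qquad f,g,h\in H^1_\sigma.
\label{skew}
\end{equation}
The next two lemmas estimate the two brackets in \eqref{split}. In both,
$0<\eps<1/2$ and $\|V\|\le\delta(\eps)$.

\begin{lemma}
\label{late}
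If $u(s)\in L^n$ and \eqref{SEI} holds for this $s$, then for all $t>s$
\[
\|u(t)-T(t,s)u(s)\|_2\le C\|u(s)\|_n\|u(s)\|_2.
\]
\end{lemma}

\begin{proof}
Put $v=T(\cdot,s)u(s)$ and $w=u-v$. By \eqref{Ln}, $v$ is a test function in
\eqref{weak}. Using \eqref{forward} we get
\[
\langle u(t),v(t)\rangle
+\int_s^t\big[a(\tau;u,v)+a(\tau;v,u)+\langle u\cdot\nabla u,v\rangle\big]d\tau
=\|u(s)\|_2^2.
\]
Subtract twice this identity from the sum of \eqref{SEI} and \eqref{en-v}. As
$\langle u\cdot\nabla v,v\rangle=0$ by \eqref{skew}, the result is
\[
\|w(t)\|_2^2+2\int_s^ta(\tau;w,w)\,d\tau
\le2\int_s^t\langle u\cdot\nabla w,v\rangle\,d\tau.
\]
By \eqref{hardy} and \eqref{Ln},
\[
2|\langle u\cdot\nabla w,v\rangle|
\le\|\nabla w\|_2^2+\big\||u||v|\big\|_2^2
\le\|\nabla w\|_2^2+C\|u(s)\|_n^2\|\nabla u\|_2^2.
\]
The first term on the right is absorbed by \eqref{coer}, and the second is
integrated by \eqref{en-u}.
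\end{proof}

\begin{lemma}
\label{early}
For $0<s\le t/2$,
\[
\|T(t,s)u(s)-T(t,0)u_0\|_2\le Ct^{-\gamma}\int_0^s\|u(\tau)\|_{2\rho'}^2\,d\tau.
\]
\end{lemma}

\begin{proof}
Let $\psi\in L^2_\sigma$ and let $\varphi$ solve \eqref{backward}. On $[0,s]$ it
is bounded in $L^2\cap L^\infty\subset L^n$ by \eqref{en-phi} and \eqref{adj}, so
it is a test function in \eqref{weak} on that interval. The linear terms cancel
by \eqref{backward}. With \eqref{dual} and \eqref{skew} we obtain
\[
\langle T(t,s)u(s)-T(t,0)u_0,\psi\rangle
=\langle u(s),\varphi(s)\rangle-\langle u_0,\varphi(0)\rangle
=\int_0^s\langle u\cdot\nabla\varphi,u\rangle\,d\tau.
\]
By H\"older's inequality and \eqref{adj}, the integrand is at most
$Ct^{-\gamma}\|\psi\|_2\|u\|_{2\rho'}^2$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-key}]
Fix $t>0$ and set
\[
I(t)=\int_0^t\tau^{-\eps}\|u(\tau)\|_2^2\,d\tau,\qquad
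N(\tau)=\|u(\tau)\|_2^2+\tau\|\nabla u(\tau)\|_2^2.
\]
Fubini's theorem and \eqref{en-u} give
\[
\int_0^t\tau^{1-\eps}\|\nabla u\|_2^2\,d\tau
=(1-\eps)\int_0^t\sigma^{-\eps}\int_\sigma^t\|\nabla u\|_2^2\,d\tau\,d\sigma\le I(t),
\]
and therefore
\begin{equation}
\int_0^t\tau^{-\eps}N(\tau)\,d\tau\le2I(t).
\label{N}
\end{equation}
So $N(s)\le8t^{\eps-1}I(t)$ on a subset of $(t/4,t/2)$ of positive measure. We
pick $s$ in this subset for which \eqref{SEI} holds.

By \eqref{GN1}, $\|u(\tau)\|_q^2\le C\tau^{-\lambda}N(\tau)$. For $q=n$ we have
$\lambda=n/2-1\le1$, and Lemma \ref{late} yields
\[
\|u(t)-T(t,s)u(s)\|_2\le Cs^{\frac12-\frac n4}N(s)\le Ct^{-\gamma}I(t).
\]
For $q=2\rho'$ we have $\lambda=\eps$, and Lemma \ref{early} with \eqref{N} yields
\[
\|T(t,s)u(s)-T(t,0)u_0\|_2\le Ct^{-\gamma}I(t).
\]
The sum of these two bounds is \eqref{key}.
\end{proof}

In the rest of the paper, constants may depend on $u_0$, on $\alpha$ and on the
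constant in \eqref{top}.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Put $w(t)=u(t)-T(t,0)u_0$. We have $\|u(t)\|_2\le\|u_0\|_2$ and
$\|w(t)\|_2\le2\|u_0\|_2$.

For the first assertion take $\delta_1=\delta(1/4)$. With $\eps=1/4$ and
$\tau=t\sigma$, inequality \eqref{key} becomes
\[
\|w(t)\|_2\le Ct^{-\frac n4+\frac12}\int_0^1\sigma^{-1/4}\|u(t\sigma)\|_2^2\,d\sigma.
\]
The integral is bounded, so $\|w(t)\|_2\to0$. Hence $\|u(t)\|_2\to0$ by
Proposition \ref{linear}. The integral then tends to zero by dominated
convergence, which proves \eqref{stab}.

The second assertion weakens as $\eps$ grows, so we may assume $\eps<1/2$. Take
$\delta_2=\delta(\eps)$, and set $\kappa(b)=\frac n4-\frac12+2(1-\eps)b$. For
$0\le b\le1/2$ we claim that
\begin{equation}
\|u(t)\|_2\le C(1+t)^{-b}\quad\Longrightarrow\quad
\|w(t)\|_2\le C(1+t)^{-\kappa(b)}.
\label{step}
\end{equation}
Since $w$ is bounded, only $t\ge1$ matters. If $b=1/2$, then $I(t)$ is bounded and
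$\kappa(b)=\gamma$. If $b<1/2$, then $(1+\tau)^{-2b}\le\tau^{-2(1-\eps)b}$ gives
$I(t)\le Ct^{(1-\eps)(1-2b)}=Ct^{\gamma-\kappa(b)}$. In both cases \eqref{step}
follows from \eqref{key}.

Now $\kappa(b)\ge b+1/4$. By \eqref{step} and \eqref{top}, a decay exponent
$b\le1/2$ for $u$ may thus be replaced by $\min\{\alpha,b+1/4\}$. Two such steps
lead from $b=0$ to $b=\min\{\alpha,1/2\}$, and for this $b$ the conclusion of
\eqref{step} is \eqref{asym}. If $\alpha<1/2$, then $\beta=\alpha$ and
\eqref{rate} has already been obtained. If $\alpha\ge1/2$, it follows by adding
\eqref{top} and \eqref{asym}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first part follows from \eqref{Lq} and \eqref{rate} with $\eps=1/4$. In the
second, $u_0$ is integrable and solenoidal, so $\int u_0\,dx=0$. Morrey's
inequality
$|\varphi(x,0)-\varphi(0,0)|\le C|x|^{1-n/\rho}\|\nabla\varphi(\cdot,0)\|_\rho$,
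together with \eqref{dual} and \eqref{adj}, gives
\[
\|T(t,0)u_0\|_2\le Ct^{-\gamma}\int_{\mathbb R^n}|x|^{1-2\eps}|u_0(x)|\,dx.
\]
Thus \eqref{top} holds with $\alpha=\gamma$, and \eqref{rate} applies.
\end{proof}

\end{document}
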